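\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\tilde{s}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\csm}{csm}
\DeclareMathOperator{\ssm}{ssm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
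\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Signs of SSM-Thom polynomials]{Signs of SSM-Thom polynomials of general singularities of every corank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim\'anyi conjectured that the Segre--Schwartz--MacPherson (SSM) Thom polynomials of equidimensional contact singularities alternate in sign, both in the Schur basis and in the Schur-tilde basis. We prove both statements, in all degrees, for the general singularity of every corank, and for the general singularity of every order in each corank at least four. The main step is to show that the contact orbits are affine varieties, which we do by averaging over the fibers of a germ and normalizing its Grothendieck residue. The conjecture for arbitrary singularities remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

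Thom \cite{Thom} showed that the locus where a generic map has a prescribed singularity is represented by a universal polynomial in the Chern classes of the map. For a contact singularity, which is specified by a local algebra $Q$, Pragacz and Weber \cite{PW} proved that this polynomial is a nonnegative combination of Schur functions $s_\lambda$. Ohmoto \cite{Ohm06,Ohm16} refined it to a power series, the \emph{SSM-Thom polynomial}, which computes the Segre--Schwartz--MacPherson class of the locus where the local algebra is exactly $Q$, and in particular its Euler characteristic. Feh\'er and Rim\'anyi \cite{FR} introduced deformations $\st_\lambda$ of the Schur functions as a natural basis for such series.

We consider maps between manifolds of equal dimension, and write $T(Q)$ for the SSM-Thom polynomial. Its lowest term has degree $c$, the codimension of the singularity. An expansion $\sum a_\lambda s_\lambda$ or $\sum a_\lambda \st_\lambda$ of $T(Q)$ is \textbf{alternating} if $(-1)^{|\lambda|-c}a_\lambda\geq 0$ for every $\lambda$.

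\begin{conjecture*}[Rim\'anyi, Conjecture 7.2 of \cite{Rim25}]
The Schur expansion and the Schur-tilde expansion of $T(Q)$ are both alternating.
\end{conjecture*}

The evidence in \cite{Rim25} comes from an interpolation method that reaches degree $8$. A singularity of corank $k$ has codimension at least $k^2$, so this method sees only coranks at most two. Results in all degrees are known for rank loci of matrices \cite{FR,Rim26}. Aluffi, Mihalcea, Sch\"urmann, and Su \cite{AMSS} proved a general sign theorem for SSM classes of \emph{affinely embedded} smooth subvarieties. That hypothesis is not automatic here: already the locus of $m\times m$ matrices of corank $k$ fails to be affine when $0<k<m$, and $T(Q)$ involves all source dimensions $m$ at once.

Our first main result, Theorem \ref{thm:affine}, gives a condition on the tangent cone of $Q$ under which the contact orbit is affine for every $m$. Our second, Theorem \ref{thm:main}, proves both halves of the conjecture for a general germ $(g_1,\dots,g_k)$ in $k$ variables with prescribed orders $2\leq d_1\leq\dots\leq d_k$, provided that
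\[d_k=2\qquad\text{or}\qquad \sum_{j=1}^k (d_j-1)\geq 3d_k-2.\]
The first case is the general singularity of corank $k$, for any $k$. The second includes the general singularity of any order in each corank $k\geq4$. For $k\geq 3$ all of these lie beyond the range of the interpolation method. In the Schur basis we allow arbitrary higher-order terms, and we treat every algebra of corank $k$ and dimension $2^k$.

We do not prove the conjecture for all $Q$; Remark \ref{rem:open} describes what is left.

\section{Singularity preliminaries}\label{sec:prelim}

\subsection{Contact orbits}
Let $\cO_m$ be the ring of holomorphic germs at $0\in\C^m$. We write $\m$ for the maximal ideal of whichever local ring is under discussion. Throughout,
\[Q=\cO_k/I,\qquad I=(g_1,\dots,g_k)\subseteq\m^2,\qquad n=\dim Q<\infty,\]
and $k\geq1$ is the \textbf{corank} of $Q$.

Fix $m\geq k$ and $N\geq n$, and let $V=W=\C^m$. Let $J$ be the space of polynomial maps $f\colon V\to W$ of degree at most $N$ with $f(0)=0$. Put $I_f=(f_1,\dots,f_m)$ and $Q_f=\cO_m/I_f$. The \textbf{contact orbit} of $Q$ is
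\[\eta=\eta(Q,m)=\{f\in J : Q_f\cong Q\}.\]
If $f\in\eta$ then $\m^n\subseteq I_f$, so terms of order greater than $N$ would not change $I_f$. The \textbf{contact group} $G$ consists of jets of pairs $(\varphi,M)$, with $\varphi$ an automorphism of $(V,0)$ and $M\in GL_m(\cO_m)$, acting by $f\mapsto M\cdot(f\circ\varphi^{-1})$. It is the semidirect product of $L=GL(V)\times GL(W)$ with a unipotent normal subgroup. The set $\eta$ is a single $G$-orbit \cite{Mather}, and so is smooth and locally closed. Its codimension $c$ does not depend on $m$ or $N$.

We use the following standard facts about $f\in\eta$; see \cite[Ch.~5]{GH} and \cite{SS}. The germ $f$ is finite and flat of degree $n$, and its components identify $W^*$ with $I_f/\m I_f$. The socle of $Q_f$ is a line, spanned by the Jacobian determinant of $f$. The Grothendieck residue $\Res_f\colon Q_f\to\C$ is nonzero on the socle. The algebras $Q_f$ form an algebraic vector bundle on $\eta$. The residue depends algebraically on $f$, because if $x_i^n=\sum_j a_{ij}f_j$, then $\Res_f(h)$ is the coefficient of $(x_1\cdots x_m)^{n-1}$ in $h\det(a_{ij})$.

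\subsection{Strict algebras}
We call $Q$ \textbf{strict of type} $(d_1\leq\dots\leq d_k)$ if the $g_j$ can be chosen of orders $d_j$ with initial forms $\bar g_j$ forming a regular sequence. In that case the associated graded algebra of $Q$ is
\[A=\C[x_1,\dots,x_k]/(\bar g_1,\dots,\bar g_k),\]
and $I\cap\m^i=\sum_j\m^{i-d_j}g_j$ for all $i$. Put
\[D=d_k,\qquad \sigma=\sum_j(d_j-1).\]
In particular,
\begin{equation}\label{eq:standard}
I\cap\m^{D+1}\subseteq\m I.
\end{equation}
The socles of $Q$ and $A$ are $\m^\sigma$ and $A_\sigma$, and the pairings $A_r\times A_{\sigma-r}\to A_\sigma$ are perfect. The space $\Der_r(A)$ of derivations of degree $r$ is the kernel of the Jacobian map
\[\partial_r\colon A_{r+1}^{\oplus k}\longrightarrow\bigoplus_j A_{r+d_j},\qquad (v_i)_i\longmapsto\Big(\sum_i v_i\frac{\partial\bar g_j}{\partial x_i}\Big)_j.\]
It contains $A_r\cdot E$, where $E=\sum x_i\,\partial/\partial x_i$ is the Euler derivation.

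\subsection{Framed germs}
Let $P$ be the variety of pairs $(f,\alpha)$, where $f\in\eta$ and $\alpha\colon Q\to Q_f$ is an isomorphism. Two surjections $\cO_m\to Q$ differ by an automorphism of $\cO_m$, and two minimal generating systems of an ideal differ by an invertible matrix. Therefore $G$ acts transitively on $P$. The \textbf{standard point} of $P$ is the jet of $(x,z)\mapsto(g(x),z)$, where $z\in\C^{m-k}$, with the evident $\alpha$.

The group $\Aut(Q)$ acts on $P$ by $\alpha\mapsto\alpha\circ\theta$. Define
\[H_j=\ker\big(\Aut(Q)\to\Aut(Q/\m^j)\big),\qquad P_j=P/H_j.\]
Each $P_j$ is a homogeneous space of $G$, we have $P_1=\eta$, and $P_{j+1}\to P_j$ is a principal $H_j/H_{j+1}$-bundle.

\section{Affine contact orbits}\label{sec:affine}

In this section $Q$ is strict.

\begin{definition}\label{def:adm}
The graded algebra $A$ is \textbf{admissible} if
\begin{enumerate}
\item[(a)] for $1\leq r\leq D-2$, no nonzero element of $\Der_r(A)$ vanishes on $A_{\sigma-r}$;
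\item[(b)] the identity component of the group of graded automorphisms of $A$ is a torus.
\end{enumerate}
\end{definition}

\begin{theorem}[Affineness criterion]\label{thm:affine}
If $Q$ is strict and $A$ is admissible, then $\eta(Q,m)$ is an affine variety for every $m\geq k$.
\end{theorem}

\begin{example}
The algebra $\C[x]/(x^d)$ is admissible, since $x^{r+1}\partial/\partial x$ sends $x^{\sigma-r}$ to $(\sigma-r)x^\sigma$. Section \ref{sec:verify} gives examples of every corank.
\end{example}

We will show that $P_D$ is affine, and then descend the tower $P_D\to\dots\to P_1$.

\subsection{Averaging over fibers}
For $f\in\eta$ and $h\in\cO_m$, let $\hat h(x)$ be the average of $h$ over the $n$ points of $f^{-1}(f(x))$ near the origin, counted with multiplicity. This is a holomorphic function of $f(x)$. Define
\[\pi_f(h)=d_0(h-\hat h)\in V^*.\]

\begin{example}
For $f(x,z)=(x^2+2xz,z)$ we have $\hat x=-z$, so $\pi_f(x)=dx+dz$ is the linear form that completes the square. For $f(x,z)=(x^3+xz,z)$ we have $\pi_f(x)=dx$ and $\pi_f(x^2)=\frac23dz$.
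\end{example}

\begin{lemma}\label{lem:average}
The map $\pi_f$ descends to a linear map $Q_f\to V^*$ that depends algebraically on $f\in\eta$. It satisfies
\begin{enumerate}
\item $\pi_f(h)=d_0h$ on $\ker d_0f$;
\item $\pi_f(\m^D)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) holds because $\hat h$ is a function of $f$. For the rest, fix $v\in V$, let $\eps^2=0$, and put
\[B=\cO_m[\eps]\big/\big(f-\eps\, d_0f(v)\big).\]
By flatness $B$ is free of rank $n$ over $\C[\eps]$, and $B/\eps B=Q_f$. Evaluation at $\eps v$ is a homomorphism $\mathrm{ev}\colon B\to\C[\eps]$, and
\begin{equation}\label{eq:trace}
\eps\,\pi_f(h)(v)=\mathrm{ev}(h)-\tfrac1n\Tr_{B/\C[\eps]}(h).
\end{equation}
The right side vanishes on $\eps B$, since the trace of $h$ on $Q_f$ is $nh(0)$. So it depends only on the image of $h$ in $Q_f$. As $f$ varies, the algebras $B$ are quotients of $\cO_m[\eps]/\m^{2n}$ of constant dimension, and hence form an algebraic vector bundle. A monomial basis of $Q_f$ is a $\C[\eps]$-basis of $B$, so \eqref{eq:trace} is regular in $f$.

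To prove (2), identify $Q_f$ with $Q$, let $\n=\ker(\mathrm{ev})$, and lift $x_1,\dots,x_k$ to elements $\xi_1,\dots,\xi_k\in\n$. It suffices to show that every monomial in $\xi$ of degree at least $D$ has trace zero. Since $B=\C[\eps]\oplus\n$, we have $g_j(\xi)\in\eps B\cap\n=\eps\n$. Let $\mathcal B$ be a monomial basis of $A$. The elements $b(\xi)$ with $b\in\mathcal B$ form a $\C[\eps]$-basis of $B$.

We claim that a monomial in $\xi$ of degree $i$ is a combination of those $b(\xi)$ with $\deg b\geq i-D+1$. The $\xi_j$ are nilpotent, so we may use descending induction on $i$. Write the monomial as a combination of elements of $\mathcal B$ of degree $i$ plus $\sum p_j\bar g_j$, where $p_j$ is homogeneous of degree $i-d_j$. Up to monomials of degree greater than $i$, the element $p_j(\xi)\bar g_j(\xi)$ equals $p_j(\xi)g_j(\xi)\in\eps\n^{i-d_j+1}$. Because $\eps B\cong Q$, this last space is spanned by the $\eps b(\xi)$ with $\deg b\geq i-d_j+1$. The claim follows.

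Multiplication by a monomial of degree at least $D$ therefore sends each $b(\xi)$ to a combination of basis elements of strictly larger degree, and its trace is zero.
\end{proof}

The next proof uses the affine torsors of Jouanolou \cite{Jou}.

\begin{proposition}\label{prop:PD}
The variety $P_D$ is affine.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the variety of linear maps $a\colon V\to W$ of corank $k$ together with bases of $(\ker a)^*$ and $(\coker a)^*$. Let $\widetilde\Sigma$ parametrize the same data together with complements to $\ker a$ and to $\operatorname{im}a$. Both are homogeneous under $L$, and $\widetilde\Sigma\cong L/GL_{m-k}$ is affine. We construct an affine morphism $\rho\colon P_D\to\Sigma$ and lift it to $\widetilde\Sigma$. The lift is then also affine, because $\widetilde\Sigma\to\Sigma$ is separated, and this proves the proposition.

Given $(f,\alpha)$, put $a=d_0f$ and choose lifts $\xi_i\in\cO_m$ of $\alpha(x_i)$. The forms $d_0\xi_i$ restrict to a basis of $(\ker a)^*$. The classes of $g_1(\xi),\dots,g_k(\xi)$ form a basis of
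\[(\coker a)^*=\ker\big(I_f/\m I_f\to\m/\m^2\big),\]
as one checks at the standard point. Neither basis depends on the lifts, since $g_j\in\m^2$. An element of $H_D$ lifts to an automorphism of $\cO_k$ that moves each $x_i$ by an element of $\m^D$. It moves $g_j$ by an element of $I\cap\m^{D+1}$, so by \eqref{eq:standard} it does not change the bases either. This defines $\rho$, which is equivariant when $G$ acts on $\Sigma$ through $L$.

The stabilizer in $G$ of the image of the standard point is the semidirect product of $GL_{m-k}$ with a unipotent normal subgroup. The group $GL_{m-k}$, acting on $z$ in the source and the target, fixes the standard point itself. So the fiber of $\rho$ is a homogeneous space of a unipotent group, and is affine. As $\rho$ is a homogeneous fiber bundle, it is an affine morphism.

For the lift, put $y_i=\pi_f(\alpha(x_i))\in V^*$. By Lemma \ref{lem:average}(2), these forms depend only on the image of $(f,\alpha)$ in $P_D$. By Lemma \ref{lem:average}(1), their common kernel is a complement to $\ker a$, and $y_i\equiv\alpha(x_i)$ modulo $\m^2$ in $Q_f$. Hence the $b(y)$ with $b\in\mathcal B$ form a basis of $Q_f$ adapted to the powers of $\m$. A linear form $z$ that vanishes on $\ker a$ has class in $\m^2\subseteq Q_f$, so there are unique scalars $c_b$ with
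\[z-\sum_{\deg b\geq2}c_b\,b(y)\in I_f.\]
This element has differential $z$. Taking its class in $I_f/\m I_f=W^*$ gives a linear section of $a^*\colon W^*\to(\ker a)^\perp$, which is the same as a complement to $\operatorname{im}a$. Both complements vary algebraically on $P_D$.
\end{proof}

\subsection{Normalizing the residue}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Let $1\leq r\leq D-2$. For $\theta\in H_{r+1}$, the map $\theta-\mathrm{id}$ sends $\m^i$ into $\m^{i+r}$ and induces an element $\delta_\theta\in\Der_r(A)$. The assignment $\theta\mapsto\delta_\theta$ identifies $H_{r+1}/H_{r+2}$ with an algebraic subgroup $N_r$ of $\Der_r(A)$, that is, with a linear subspace.

Fix a generator $s$ of $\m^\sigma$, and let $\omega\colon A_\sigma\to\C$ send $s$ to $1$. Consider the morphism
\[\mu\colon P\to(\m^{\sigma-r})^*,\qquad \mu(f,\alpha)(h)=\frac{\Res_f(\alpha(h))}{\Res_f(\alpha(s))}.\]
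For $\theta\in H_{r+1}$ we have
\[\mu(f,\alpha\circ\theta)=\mu(f,\alpha)+\omega\circ\delta_\theta,\]
where $\omega\circ\delta_\theta\in A_{\sigma-r}^*\subseteq(\m^{\sigma-r})^*$. In particular $\mu$ descends to $P_{r+2}$. By Definition \ref{def:adm}(a), the linear map $\delta\mapsto\omega\circ\delta$ is injective on $N_r$. Composing $\mu$ with a linear left inverse gives an $N_r$-equivariant morphism $P_{r+2}\to N_r$. Therefore
\[P_{r+2}\cong P_{r+1}\times N_r.\]

By Proposition \ref{prop:PD} and descending induction, $P_2$ is affine. The group $H_1/H_2$ is a closed subgroup of the group of graded automorphisms of $A$, so it is reductive by Definition \ref{def:adm}(b). Hence the quotient $\eta=P_2/(H_1/H_2)$ is affine.
\end{proof}

\subsection{Admissible algebras}\label{sec:verify}
We first treat condition (b), by a weight count in the spirit of Kraft and Procesi \cite{KP}.

\begin{lemma}\label{lem:torus}
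If $d_1=\dots=d_k=d$, then Definition \ref{def:adm}(b) holds. In particular, every $A$ with $D=2$ is admissible.
\end{lemma}

\begin{proof}
Otherwise some nonzero nilpotent linear vector field $e$ preserves the span $U$ of the $\bar g_j$. Complete $e$ to an $\mathfrak{sl}_2$-triple, so that $e$ raises weights by $2$. Decompose the linear forms into irreducibles with lowest weight vectors $y_i$ of weights $-p_i$. Then $\sum(p_i+1)=k$, and some $p_i$ is positive.

For $q\geq0$, let $Z_q\subseteq\C^k$ be cut out by the linear forms in the image of $e$ and by the $y_i$ with $p_i<q$. Its dimension is $\#\{i:p_i\geq q\}$. Every element of $eU$ vanishes on $Z_q$. An element of $U$ killed by $e^{dq}$ has only components of weight greater than $-dq$, so it also vanishes on $Z_q$. The restriction of $U$ to $Z_q$ has no nontrivial common zero, and hence
\[\dim U\big/\big(eU+\ker(e^{dq}|_U)\big)\geq\#\{i:p_i\geq q\}.\]
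The left side counts the Jordan blocks of $e$ on $U$ of size at least $dq+1$. Since this holds for every $q$, we get $\dim U\geq\sum(dp_i+1)>k$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:general}
Suppose $\sigma\geq3D-2$. For general forms $\bar g_j$ of degrees $d_j$,
\[\Der_r(A)=A_r\cdot E\qquad\text{for }0\leq r\leq D-2.\]
Consequently $A$ is admissible.
\end{proposition}

We will need the strong Lefschetz property of monomial complete intersections.

\begin{theorem}[\cite{Stanley}]\label{thm:slp}
Let $\ell=x_1+\dots+x_k$. In the algebra $\C[x]/(x_1^{e_1},\dots,x_k^{e_k})$, multiplication by $\ell^p$ is injective in degree $i$ whenever $2i+p\leq\sum(e_j-1)$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Since $r<\sigma$, the map $a\mapsto aE$ is injective on $A_r$. By semicontinuity it is enough to find one regular sequence with $\dim\Der_r\leq\dim A_r$. Consider the family
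\[A^t=\C[x]\big/\big(x_j^{d_j}+t\,\ell^{d_j}\big)_{j=1}^k,\]
which is flat near $t=0$. We show that the limit of $\Der_r(A^t)$ as $t\to0$ lies in $A_r^0\cdot E$.

Let $\delta$ belong to this limit. As a derivation of $A^0$ it satisfies $x_j^{d_j-1}\delta(x_j)=0$, so $\delta(x_j)=a_jx_j$ for some forms $a_j$ of degree $r$. It extends to a family of derivations $x_j\mapsto a_jx_j+tw_j+\cdots$. Put $b=\sum a_ix_i$. Apply the family to the $j$th relation, substitute $x_j^{d_j}=-t\ell^{d_j}$, and take the coefficient of $t$. This gives
\[x_j^{d_j-1}w_j+\ell^{d_j-1}(b-a_j\ell)=0\qquad\text{in }A^0.\]
We have $2(r+1)+(d_j-1)\leq3D-3\leq\sigma-1$. So Theorem \ref{thm:slp}, applied to $A^0/(x_j^{d_j-1})$, shows that
\begin{equation}\label{eq:b}
b-a_j\ell\in x_j^{d_j-1}A^0.
\end{equation}
For $j=k$, the left side has degree at most $D-1$, so it is a scalar multiple of $x_k^{D-1}$. It also equals $\sum_{i<k}(a_i-a_k)x_i$, so it is zero. Thus $b=a_k\ell$. Multiplying \eqref{eq:b} by $x_j$ now gives $\ell\,(a_k-a_j)x_j=0$. By Theorem \ref{thm:slp} again, $a_jx_j=a_kx_j$ for all $j$, that is, $\delta=a_kE$.

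For admissibility, the case $r=0$ gives condition (b). The derivation $aE$ acts on $A_{\sigma-r}$ as multiplication by $(\sigma-r)a$, so condition (a) follows from the perfect pairing.
\end{proof}

\section{SSM class preliminaries}\label{sec:ssm}

For a constructible subset $Y$ of a smooth variety $M$, let $\csm(Y)$ be its Chern--Schwartz--MacPherson class \cite{Mac}, viewed in cohomology. The \textbf{SSM class} is $\ssm(Y)=\csm(Y)/c(TM)$. It is additive in $Y$, it commutes with pullback along maps transverse to a Whitney stratification of $Y$, and it has an equivariant version \cite{Ohm06}. We need two further results.

\begin{theorem}[\cite{AMSS}]\label{thm:amss}
Let $M$ be a smooth projective variety with globally generated tangent bundle. Let $Y\subseteq M$ be smooth and locally closed of pure codimension $c$, and suppose that the inclusion is an affine morphism. Then $(-1)^{j-c}$ times the codimension $j$ component of $\ssm(Y)$ is effective or zero.
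\end{theorem}

\begin{theorem}[\cite{Sch}]\label{thm:sch}
If constructible subsets $Y,Y'$ of a smooth projective variety $M$ are unions of strata of two transverse Whitney stratifications, then
\[\chi(Y\cap Y')=\int_M\ssm(Y)\cdot\csm(Y').\]
\end{theorem}

By \cite{Ohm16}, there is one power series $T(Q)$ in variables $c_1,c_2,\dots$ which, for every $m$, specializes to the $L$-equivariant class $\ssm(\eta(Q,m)\subseteq J)$ under $1+c_1+c_2+\dots=c(W)/c(V)$. This is the \textbf{SSM-Thom polynomial}. The Schur functions are $s_\lambda=\det(c_{\lambda_i+j-i})$.

We read off coefficients on a Grassmannian $\Gr=\Gr(m,\C^{m+p})$ with tautological subbundle $\mathcal S$, using the substitution $1+c_1+c_2+\dots=1/c(\mathcal S)$. If $\lambda$ fits in the $m\times p$ rectangle, then $s_\lambda$ becomes the Schubert class of codimension $|\lambda|$, and $\st_\lambda$ becomes the SSM class of the corresponding Schubert cell. Otherwise both become zero; see \cite{FR} and \cite[Secs.~2--3]{Rim26}. Let $X_\lambda^\circ$ be the opposite cell, of \emph{dimension} $|\lambda|$, for the standard flag, and let $X_\lambda$ be its closure.

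Let $\mathcal J=\bigoplus_{i=1}^N\Sym^i\mathcal S^*\otimes W$ be the bundle on $\Gr$ with fiber $J$. It is globally generated by the restrictions of polynomial maps $F\colon\C^{m+p}\to W$ of degree at most $N$ with $F(0)=0$. For such a map define
\[Y_F=\{S\in\Gr : F|_S\text{ has local algebra isomorphic to }Q\}.\]

\begin{lemma}\label{lem:coeff}
For general $F$, the locus $Y_F$ is empty or smooth of pure codimension $c$, and $T(Q)$ specializes to $\ssm(Y_F)$. If $\lambda$ fits in the $m\times p$ rectangle, then the coefficient of $\st_\lambda$ in $T(Q)$ is $\chi(Y_F\cap X_\lambda^\circ)$.
\end{lemma}

\begin{proof}
Choose an $L$-invariant Whitney stratification of $J$ in which $\eta$ is a union of strata. By Bertini's theorem, a general $F$ is transverse to the induced strata of $\mathcal J$, and so is its restriction to each cell $X_\mu^\circ$. Transverse pullback gives the first assertion. The intersection of the cells indexed by $\lambda$ and $\mu$ for opposite flags has Euler characteristic $\delta_{\lambda\mu}$, by counting torus-fixed points. So by Theorem \ref{thm:sch}, the classes $\csm(X_\lambda^\circ)$ are dual to the specialized $\st_\mu$. A second application of that theorem gives the formula.
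\end{proof}

\section{Signs of SSM-Thom polynomials}\label{sec:signs}

\subsection{The Schur expansion}

\begin{theorem}[Schur signs]\label{thm:schur}
If $\eta(Q,m)$ is affine for every $m\geq k$, then the Schur expansion of $T(Q)$ is alternating. This holds whenever $Q$ is strict and $A$ is admissible, and in particular for every $Q$ of corank $k$ and dimension $2^k$.
\end{theorem}

\begin{proof}
Given $\lambda$, choose $m\geq k$ and $p$ so that $\lambda$ fits in the rectangle. Locally on $\Gr$, the inclusion of $Y_F$ is a base change of $\eta\to J$, so it is an affine morphism. Effective classes on $\Gr$ have nonnegative Schubert coefficients, so Theorem \ref{thm:amss} and Lemma \ref{lem:coeff} give the sign of the coefficient of $s_\lambda$.

The second sentence follows from Theorem \ref{thm:affine} and Lemma \ref{lem:torus}, because $\dim Q=2^k$ exactly when the quadratic parts of the $g_j$ form a regular sequence.
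\end{proof}

\subsection{The Schur-tilde expansion}

\begin{theorem}[Schur-tilde signs]\label{thm:tilde}
The Schur-tilde expansion of $T(Q)$ is alternating in each of the following cases:
\begin{enumerate}
\item $\eta(Q,m)$ is affine for every $m\geq k$, and $\Aut(Q)$ acts on the socle of $Q$ through a finite group;
\item $Q$ is strict with $D=2$, and $\partial_r$ is surjective for every $r\geq1$.
\end{enumerate}
\end{theorem}

\begin{example}
The fold $Q=\C[x]/(x^2)$ falls under case (2). The proof below shows that only hooks $\lambda=(a+1,1^b)$ occur. The coefficient of such a hook is the Euler characteristic of $\{q_1=\dots=q_b=0,\ q_0\neq0\}\subseteq\C^a$, for general quadratic polynomials $q_i$. Hence
\[T(Q)=\sum_{a\geq b\geq0}(-1)^{a+b}\,2^b\binom ab\,\st_{(a+1,1^b)}=\st_1-\st_2+\st_3+2\st_{21}-\cdots.\]
\end{example}

The proof rests on the following lemma. Twisting by a generic local system is a standard route to generic vanishing \cite{GL}; Sch\"urmann, Simpson, and Wang \cite{SSW} used generic vanishing to obtain signs in Schubert calculus.

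\begin{lemma}\label{lem:sign}
Let $X$ be an irreducible projective variety and $\mathcal L$ a line bundle on $X$, with a nonzero section $\tau$ such that $X^\circ=\{\tau\neq0\}$ is smooth and affine. Let $\mathcal V$ be a globally generated vector bundle on $X$, associated to a representation of a connected group $\Gamma$. Let $\zeta$ be a smooth, affine, $\Gamma$-stable, locally closed subvariety of that representation, of pure codimension $c$, and let $\zeta(\mathcal V)\subseteq\mathcal V$ be the associated bundle. Suppose that the pullback of $\mathcal L$ to $\zeta(\mathcal V)$ is trivial. Then for a general section $F$ of $\mathcal V$, the locus $Z=X^\circ\cap F^{-1}(\zeta(\mathcal V))$ satisfies
\[(-1)^{\dim X-c}\chi(Z)\geq0.\]
Here $F$ may be taken general in any space of sections that generates $\mathcal V$.
\end{lemma}

\begin{proof}
After a resolution that is an isomorphism over $X^\circ$, we may assume that $X$ is smooth and that $\Delta=X\setminus X^\circ$ is a normal crossings divisor. Choose a $\Gamma$-invariant Whitney stratification adapted to $\zeta$. For general $F$ it pulls back to a Whitney stratification of $X$ that is transverse to the strata of $\Delta$. We may assume that $Z$ is nonempty. It is then smooth and affine, of pure dimension $e=\dim X-c$.

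Let $u$ be a nowhere vanishing section of $\mathcal L$ on $Y=F^{-1}(\zeta(\mathcal V))$. Let $\mathcal K$ be a rank one local system on $\C^\times$ whose monodromy has infinite order. Let $\mathcal M=(u/\tau)^*\mathcal K$ on $Z$, let $\mathcal F$ be its extension by zero to $X^\circ$, and let $j\colon X^\circ\to X$ be the inclusion. We claim that $j_!\mathcal F=Rj_*\mathcal F$.

The claim is local on $X$, so trivialize $\mathcal L$. Then $\mathcal F=j^*\mathcal G\otimes\mathcal K'$, where $\mathcal G$ is the extension by zero of $u^*\mathcal K$ from $Y$, and $\mathcal K'=\tau^*\mathcal K^\vee$. By transversality, the microsupports of $\mathcal G$ and $j_!(\mathcal K')^\vee$ meet only in the zero section. So \cite[Prop.~5.4.14]{KS} gives
\[Rj_*\mathcal F=R\mathcal{H}om\big(j_!(\mathcal K')^\vee,\mathcal G\big)=\mathcal G\otimes Rj_*\mathcal K'.\]
The local system $\mathcal K'$ has nontrivial monodromy around every branch of $\Delta$, since $\tau$ vanishes there. Thus $Rj_*\mathcal K'$ has zero stalks along $\Delta$, which proves the claim.

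As $X$ is compact, it follows that $H^i_c(Z,\mathcal M)=H^i(X^\circ,\mathcal F)$. The left side vanishes for $i<e$, because $Z$ is smooth and affine. The right side vanishes for $i>e$, by Artin vanishing on the affine variety $X^\circ$. Therefore $\chi(Z)=(-1)^e\dim H_c^e(Z,\mathcal M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tilde}]
By Lemma \ref{lem:coeff}, we must show that $(-1)^{|\lambda|-c}\chi(Y_F\cap X_\lambda^\circ)\geq0$.

In case (1), let $q$ be the order of the finite group. For a jet $f\colon S\to W$ with $Q_f\cong Q$, the line $\soc(Q_f)^{\otimes q}$ is canonically identified with $\soc(Q)^{\otimes q}$. The Jacobian determinant of $f$ is a nonzero element of $\det S^*\otimes\det W\otimes\soc(Q_f)$. Its $q$th power therefore trivializes $\mathcal L=(\det\mathcal S^*)^{\otimes q}$ on $\eta(\mathcal J)$. The cell $X_\lambda^\circ$ is the locus in $X_\lambda$ where one Pl\"ucker coordinate is nonzero. Now apply Lemma \ref{lem:sign} with $X=X_\lambda$, with $\zeta=\eta$, and with $\tau$ the $q$th power of that coordinate.

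In case (2), surjectivity of the $\partial_r$ allows us to remove the higher-order terms of any germ with quadratic part $\bar g$, one degree at a time, by contact transformations. So $f$ lies in $\eta$ exactly when it has corank $k$ and the induced quadratic map $\ker d_0f\to\coker d_0f$ lies in the $GL_k\times GL_k$-orbit $\zeta$ of $\bar g$. This orbit has codimension $c-k^2$. It is affine, because its stabilizer is reductive by Lemma \ref{lem:torus}.

Using $GL(W)$ and the stabilizer of the standard flag, we may assume that the linear part $F_1$ of $F$ is the projection onto the first $m$ coordinates, and that the quadratic part is general. Let $K_0=\ker F_1$. Whether $S$ lies in $Y_F$ depends only on
\[K=S\cap K_0\qquad\text{and}\qquad C=W/F_1(S).\]
The $\C^\times$-action that scales the last $p$ coordinates therefore preserves $Y_F\cap X_\lambda^\circ$, and we may compute the Euler characteristic on the fixed locus.

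Represent the points of $X_\lambda^\circ$ by echelon matrices in which the pivot is the last nonzero entry of each row. At a fixed point, $\dim K$ is the number of pivots among the last $p$ columns. If this number is not $k$, the Euler characteristic is zero. If it is $k$, the fixed locus of $X_\lambda^\circ$ is obtained by setting $k^2$ free entries to zero. It is a product $X^\circ$ of two Schubert cells in $\Gr(k,K_0)\times\Gr(m-k,W)$, of dimension $|\lambda|-k^2$.

Let $X$ be the closure of $X^\circ$, and put
\[\mathcal V=\Sym^2K^*\otimes C,\qquad\mathcal L=(\det K^*)^{\otimes2^k}\otimes(\det C)^{\otimes2^{k-1}}.\]
The quadratic parts of the maps $F$ generate $\mathcal V$. The resultant of $k$ quadrics trivializes $\mathcal L$ on $\zeta(\mathcal V)$, and a monomial in two Pl\"ucker coordinates is a section of $\mathcal L$ that is nonzero exactly on $X^\circ$. Lemma \ref{lem:sign} gives the sign $(-1)^{(|\lambda|-k^2)-(c-k^2)}$, as required.
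\end{proof}

\subsection{General singularities}

\begin{theorem}[Rim\'anyi's conjecture for general germs]\label{thm:main}
Let $2\leq d_1\leq\dots\leq d_k=D$, and suppose that $D=2$ or $\sum(d_j-1)\geq3D-2$. Let $g_1,\dots,g_k\in\cO_k$ have orders $d_1,\dots,d_k$, and let $Q=\cO_k/(g_1,\dots,g_k)$.
\begin{enumerate}
\item If the initial forms of the $g_j$ are general, then the Schur expansion of $T(Q)$ is alternating.
\item If the terms of degrees $d_j$ and $d_j+1$ in the $g_j$ are general, then the Schur-tilde expansion of $T(Q)$ is also alternating.
\end{enumerate}
Here ``general'' refers to a dense Zariski open set, and all remaining terms are arbitrary.
\end{theorem}

\begin{example}
If all $d_j$ equal $d$, the inequality reads $k(d-1)\geq3d-2$, which holds for every $d\geq 2$ once $k\geq4$. It also holds for mixed types such as $(2,2,2,3,3)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
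The algebra $Q$ is strict, and $A$ is admissible by Lemma \ref{lem:torus} or Proposition \ref{prop:general}. So the orbits $\eta(Q,m)$ are affine by Theorem \ref{thm:affine}, and (1) follows from Theorem \ref{thm:schur}.

For (2), first suppose that $\sigma\geq3D-2$ and that $\partial_1$ is not surjective for general initial forms. Let $p_j$ be the term of degree $d_j+1$ in $g_j$. By generality, $(p_j)_j$ is not in the image of $\partial_1$. We claim that $H_1/H_2$ is finite. Its Lie algebra lies in $\Der_0(A)$, which equals $\C E$ by Proposition \ref{prop:general}. If it were nonzero, then $I$ would be preserved by a vector field $\delta=E+v+\cdots$, where $v$ has quadratic coefficients. Then
\[\delta(g_j)-d_jg_j=p_j+v(\bar g_j)+(\text{terms of higher order})\]
would lie in $I$. This forces $p_j+v(\bar g_j)=0$ in $A$ for every $j$, a contradiction. Since $H_2$ acts trivially on the socle $\m^\sigma$, Theorem \ref{thm:tilde}(1) applies.

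This covers all types with $D\geq3$, and the types with $D=2$ and $k\geq5$. Indeed, in these cases $\sigma\geq 3D-2$ and $2\leq d_j+1\leq\sigma-2$. The Hilbert function of $A$ is symmetric and unimodal, so $\dim A_{d_j+1}\geq\dim A_2$. The target of $\partial_1$ is thus at least as large as its source, while its kernel contains $A_1\cdot E\neq0$.

It remains to treat $D=2$ and $k\leq4$. For $r\geq1$ the target of $\partial_r$ is $A_{r+2}^{\oplus k}$, which is zero if $r+2>k$. If $r+2=k$, then $\partial_r$ is surjective: it sends the columns of the adjugate of the Jacobian matrix to the standard vectors multiplied by the Jacobian determinant, which spans $A_k$. The only map left is $\partial_1$ for $k=4$. If it is not surjective for general initial forms, the first argument applies, since $\sigma=4=3D-2$. In every other case Theorem \ref{thm:tilde}(2) applies.
\end{proof}

\begin{remark}\label{rem:open}
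By Theorem \ref{thm:schur}, the Schur half of the conjecture would hold for every $Q$ if all contact orbits of finite equidimensional germs were affine. We do not know whether they are. Theorem \ref{thm:affine} says nothing about algebras that are not strict, or whose tangent cones have derivations violating Definition \ref{def:adm}(a), such as $\C[x,y]/(x^3,y^3)$. For the Schur-tilde half, our argument also leaves open the positively graded algebras outside Theorem \ref{thm:tilde}(2).
\end{remark}

\end{document}
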